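\documentclass{article}

\usepackage{amsthm}
\usepackage{amsmath, amssymb}
\usepackage{hyperref}

\newtheorem{Thm}{Theorem}[section]
\newtheorem{Lem}[Thm]{Lemma}
\newtheorem{Prop}[Thm]{Proposition}

\newcommand{\A}{\mathbb{A}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\K}{\mathbf{K}}
\newcommand{\M}{\mathbf{M}}

\title{The exact range of symplectic transitivity on unimodular rows}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Let $R$ be an affine algebra of dimension $d$ over a field $k$ and let $\chi$ be a non-degenerate alternating form on a projective $R$-module $P$ of rank $2n \geq 4$. For every $k$ and every $n$, we determine the dimensions $d$ in which $Sp(\chi)$ is always transitive on the unimodular elements of $P$. If $k$ is algebraically closed, the answer is $d \leq 2n$. The algebra may be singular, the module need not be free and the characteristic is arbitrary.
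\end{abstract}

\tableofcontents

\section{Introduction}

Let $(P,\chi)$ be a symplectic module over a commutative ring $R$, i.e., a finitely generated projective module with a non-degenerate alternating form. Its isometry group $Sp(\chi)$ permutes the set $Um(P)$ of epimorphisms $P \rightarrow R$. For $P = R^{2n}$ this is the set $Um_{2n}(R)$ of unimodular rows, and for the standard form $\psi_{2n}$ the group is $Sp_{2n}(R)$. We ask when the action is transitive, by which we mean that there is at most one orbit. This always holds in rank $2$, so we assume that $P$ has rank $2n \geq 4$.

Suppose that $R$ is an affine algebra of dimension $d$ over a field $k$. Transitivity for $2n \geq d+2$ is classical (cf. \cite{Ba}, \cite{SV}). Building on \cite{BCR}, \cite{G} and \cite{Sy1}, Syed proved in \cite{Sy2} that it also holds for $2n = d$ if $k$ is algebraically closed, and for $2n = d+1$ if $c.d.(k) \leq 1$ (with $k$ perfect when $n$ is even), provided that $R$ is smooth, $P$ is free and $d! \in k^{\times}$. For the standard form and algebraically closed $k$, he later treated reduced algebras with $2n = d+1$ and $char(k) \neq 2$, and normal algebras with $2n = d$ and $(d-1)! \in k^{\times}$ (cf. \cite[Theorems 4.1 and 4.2]{Sy3}). Pawar and Sarwar \cite{PS} used Fasel's work \cite{F} to prove a symplectic cancellation theorem for smooth algebras of dimension $2n$ over algebraically closed fields. See \cite{SS} and \cite{BC} for recent results in rank $4$ and on relative symplectic groups. In the other direction, Mohan Kumar's examples \cite{MK} show that transitivity can fail for $d = 2n+1$ if $2n-1$ is prime.

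We determine the range of transitivity over every field. For a prime $\ell$, put
\begin{itemize}
\item $\delta_{\ell}(k) = 0$ if no finite extension of $k$ has degree divisible by $\ell$;
\item $\delta_{\ell}(k) = 1$ if this fails, but the norm $L^{\times} \rightarrow F^{\times}/F^{\times \ell}$ is surjective for all finite extensions $k \subset F \subset L$;
\item $\delta_{\ell}(k) = 2$ otherwise.
\end{itemize}
For $\ell \neq char(k)$ this is $\min(2, c.d._{\ell}(k))$. Let $\delta(k,2n)$ be the maximum of $\delta_{\ell}(k)$ over the primes $\ell < 2n$. Our main result is the following (cf. Theorems \ref{Main} and \ref{Sharp}):\\

\textbf{Theorem.} Let $k$ be a field, $n \geq 2$ and $d \geq 0$. The following are equivalent:
\begin{enumerate}
\item $2n \geq d + \delta(k,2n)$.
\item For every affine $k$-algebra $R$ of dimension $\leq d$ and every symplectic $R$-module $(P,\chi)$ of rank $2n$, the group $Sp(\chi)$ is transitive on $Um(P)$.
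\item For every smooth affine $k$-algebra $R$ of dimension $d$, the group $Sp_{2n}(R)$ is transitive on $Um_{2n}(R)$.
\end{enumerate}

In particular, transitivity holds for arbitrary $R$ and $(P,\chi)$ in each of the following cases, which contain the main theorem of \cite{Sy2}:
\begin{itemize}
\item $2n \geq d$ and $k$ is algebraically closed, of any characteristic;
\item $2n \geq d+1$, $c.d.(k) \leq 1$, and $k$ is perfect or $d! \in k^{\times}$;
\item $2n \geq d+1$ and $k$ is a $C_{1}$-field.
\end{itemize}
We deduce a cancellation theorem and extend the results of \cite{Sy2} on the generalized Vaserstein symbol (cf. Theorems \ref{Cancel} and \ref{Symbol}). Over algebraically closed fields they read as follows:\\

\textbf{Theorem.} Let $R$ be an affine algebra of dimension $d$ over an algebraically closed field. Then stably isometric symplectic $R$-modules of rank $\geq d-2$ are isometric. If $d \leq 4$, the generalized Vaserstein symbol
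\[ V_{\theta_{0}}: Um(P_{0} \oplus R)/SL(P_{0} \oplus R) \rightarrow \tilde{V}_{SL}(R) \]
is bijective for every projective module $P_{0}$ of rank $2$ and every trivialization $\theta_{0}$ of its determinant.\\

For the standard form we follow the strategy of Suslin \cite{S1}, \cite{S3} and Fasel--Rao--Swan \cite{FRS}: we make one coordinate of a row a high power and then complete the row. The first step is reduced to extracting roots in $[Y,SL_{2}]_{\A^{1}}$ for a regular curve or surface $Y$. Here the Cartier operator deals with the characteristic, and Krishna's theorem on zero-cycles \cite{Kr} allows us to discard the singular locus. The second step is a variant, valid over all fields, of the symplectic $n!$-theorem of \cite{Sy3}. Since singular algebras are allowed, we obtain completions in congruence subgroups, and these can be transported to any symplectic module. The counterexamples come from powers of a punctured projective line.

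Section \ref{2} collects what we need about unimodular rows, fields and motivic homotopy theory. Section \ref{3} contains the proof of transitivity, its applications and the counterexamples.

\section{Preliminaries}\label{2}

All rings are commutative, and an affine algebra is any finitely generated algebra over a field. For rows $v,w \in Um_{m}(R)$ we write $v \sim w$ if they lie in the same orbit of the elementary group $E_{m}(R)$. We call $v$ trivial if $v \sim (1,0,...,0)$. For a symplectic module $(P,\chi)$, the map $p \mapsto \chi(p,-)$ identifies the unimodular elements of $P$ with $Um(P)$ and respects $Sp(\chi)$-orbits, so we may work with either set.

\subsection{Unimodular rows}\label{2.1}

We use the following standard facts.

\begin{itemize}
\item[(U1)] If $R$ is an affine $k$-algebra of dimension $d$, all rows of length $m \geq d+2$ are trivial (cf. \cite[Chapter IV, Theorem 3.4]{Ba}). If $k$ is finite, this holds for $m \geq \max(3,d+1)$ (cf. \cite[Theorem 7.2 and Corollary 17.3]{SV}).
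\item[(U2)] If $a \sim b$ over $R/(w_{1},...,w_{r})$, then $(a,w_{1},...,w_{r}) \sim (b,w_{1},...,w_{r})$ over $R$.
\item[(U3)] If $m \geq 2$ and $v \sim w$ over $R_{red}$, then $v \sim w$ over $R$. Indeed, we may assume that $v$ and $w$ agree over $R_{red}$. As the orbit map of $v$ is smooth, $w = v\sigma$ for some $\sigma \in SL_{m}(R)$ that reduces to the identity, and such a matrix is elementary.
\item[(U4)] For $n \geq 2$, the group $E_{2n}(R)$ and its elementary symplectic subgroup $ESp_{2n}(R) \subset Sp_{2n}(R)$ have the same orbits on $Um_{2n}(R)$ (cf. \cite[Theorem 3.9]{G}).
\item[(U5)] Every unimodular row $(a_{1}^{(m-1)!},a_{2},...,a_{m})$ with $m \geq 2$ is the first row of a matrix in $SL_{m}(R)$ (cf. \cite[Theorem 2]{S1}).
\end{itemize}

If $R$ is Noetherian, $m \geq 3$ and $\dim R \leq 2m-4$, then $G_{m}(R) = Um_{m}(R)/E_{m}(R)$ is an abelian group, functorially in such rings (cf. \cite[Theorem 4.1]{vdK}). By \cite[Lemma 3.5]{vdK}, for $w = (w_{2},...,w_{m})$ one has $[ab^{2},w] = [a,w] + [b^{2},w]$, and $[-b,w] = -[a,w]$ if $ab \equiv 1$ modulo $(w)$.

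Assume that $-1$ is a square in $R$. Then $[-a,w] = [a,w]$, so all permutations of the coordinates act trivially on $G_{m}(R)$. If $ab \equiv 1$, then $[a,w] = [a^{2}b,w] = [a^{2},w] - [a,w]$. By induction we get the well-known rule
\begin{equation}\label{power}
[v_{1},...,v_{i}^{r},...,v_{m}] = r\,[v_{1},...,v_{m}] \qquad (r \geq 1).
\end{equation}

We also need a form of Swan's Bertini theorem. We include the proof because our fields may be imperfect.

\begin{Lem}\label{Bertini}
Let $R$ be an affine algebra over an infinite field $k$, let $f \in R$ and let $J$ be an ideal with $fR + J = R$. Given finitely many prime ideals, there is $g \in f + J$ which lies in none of them and in the square of no maximal ideal.
\end{Lem}

\begin{proof}
Let $V \subset J$ be the $k$-span of a finite set of generators of $J$ and of their products with a finite set of algebra generators of $R$. Put $X = Spec(R \otimes \bar{k})$ and consider the constructible set $W$ of pairs $(x,g) \in X \times (f + V_{\bar{k}})$ with $g \in \mathfrak{m}_{x}^{2}$. Its fiber over a zero of $J$ is empty. At any other closed point $x$, the space $V_{\bar{k}}$ surjects onto $\mathcal{O}_{x}/\mathfrak{m}_{x}^{2}$, so the fiber has codimension at least $1 + \dim_{x} X$. Hence $\dim W < \dim V$. Moreover, the elements of $f + V$ in a given prime ideal form a proper affine subspace. Since $k$ is infinite, some $g \in f + V$ avoids these subspaces and the projection of $W$.
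\end{proof}

By the singular ideal of a reduced affine algebra $R$ we mean the ideal $I$ of its non-regular locus. It satisfies $\dim R/I < \dim R$. The zero ring is considered regular of dimension $-\infty$.

\begin{Lem}\label{Position}
Let $R$ be a reduced affine algebra of dimension $\leq d$ over an infinite field, with singular ideal $I$. If $v \in Um_{m}(R)$ is trivial over $R/I$, then $v \sim w$ for a row $w$ such that $R/(w_{i+1},...,w_{m})$ is regular of dimension $\leq d-m+i$ for $1 \leq i < m$.
\end{Lem}

\begin{proof}
Lifting elementary matrices, we arrange $v \equiv (0,...,0,1)$ modulo $I$. For $i = m,...,2$ in turn, apply Lemma \ref{Bertini} to the ring $R/(w_{i+1},...,w_{m})$, its minimal primes, $f = v_{i}$ and $J = (v_{1},...,v_{i-1})$; this defines $w_{i}$. Put $w_{1} = v_{1}$. Each step lowers the dimension and preserves regularity at regular points. The first step removes all non-regular points, because $w_{m} \equiv 1$ modulo $I$.
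\end{proof}

\subsection{Fields of small dimension}\label{2.2}

The conditions defining $\delta_{\ell}(k)$ are $\ell$-primary forms of the norm conditions of Kato and Kuzumaki \cite{KK}. For $\ell \neq char(k)$, the equality $\delta_{\ell}(k) = \min(2,c.d._{\ell}(k))$ follows from the norm criterion of \cite[II.3.1]{Se} by passing to a Sylow subgroup of the Galois group. For $\ell = char(k)$, perfect fields have $\delta_{\ell} \leq 1$. Norms between finite extensions of a $C_{1}$-field are surjective, so such fields have $\delta_{\ell} \leq 1$ for all $\ell$.

If $\delta_{\ell}(k) = 0$, then every element of every finite extension of $k$ is an $\ell$th power, since $T^{\ell} - a$ is irreducible unless it has a root. If $\delta_{2}(k) \leq 1$, then $-1$ is a sum of two squares. In characteristic $p$, the norm of $k(a^{1/p})/k$ has image $k^{p}(a)$ for $a \notin k^{p}$; it is therefore not surjective modulo $p$th powers if $[k:k^{p}] > p$.

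\begin{Lem}\label{MW}
Let $K/k$ be a finitely generated field extension of transcendence degree $j \geq 1$ with $j + \delta_{2}(k) \leq 2$. Then $K_{2}^{MW}(K) \rightarrow K_{2}^{M}(K)$ is an isomorphism.
\end{Lem}

\begin{proof}
We use the relations of Milnor--Witt $K$-theory in \cite[Chapter 3]{Mo}. The map is surjective and its kernel is generated by the elements $t(a,b,c) = \eta[a][b][c]$. These are symmetric in $a,b,c$ and only depend on their square classes.

Let $D$ be the group of non-zero elements of the form $x^{2} - ay^{2}$. The relations $[z][1-z] = 0 = [z][-z]$ give $\eta[a][u] = 0$ for $u \in D$. Hence $t(a,b,c)$ does not change if $b$ or $c$ is multiplied by an element of $D$. The same relations then show that $t(a,b,c) = 0$ if $c = u - bu'$ with $u,u' \in D \cup \{0\}$.

If $char(k) \neq 2$, then $c.d._{2}(K) \leq 2$. By \cite{MS}, the reduced norm of the quaternion algebra $(a,b)$ is surjective, so every $c$ has this form. If $char(k) = 2$, then $[K:K^{2}] = 2^{j}[k:k^{2}] \leq 4$. Thus $a$ is a square, or $b \in D$, or $K = K^{2}(a) + bK^{2}(a)$. In each case $t(a,b,c) = 0$.
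\end{proof}

\subsection{Motivic homotopy theory and Chern classes}\label{2.3}

Let $k_{0}$ be a perfect field. We write $[-,-]_{\A^{1}}$ for morphisms in the unstable $\A^{1}$-homotopy category over $k_{0}$ and take sheaf cohomology in the Nisnevich topology unless stated otherwise. Our reference is \cite{Mo}, supplemented by \cite{HK} for finite fields. The quadric $Q_{2m-1} = \{\sum_{i=1}^{m} x_{i}y_{i} = 1\}$ is $\A^{1}$-equivalent to $\A^{m} \setminus 0$, and $Q_{3} \cong SL_{2}$. Two rows over $A$ are called naively homotopic if they are connected by a chain of unimodular rows over $A[T]$.

\begin{itemize}
\item[(M1)] If $X = Spec(A)$ is smooth and $m \geq 2$, then $[X,\A^{m} \setminus 0]_{\A^{1}}$ is the set of naive homotopy classes in $Um_{m}(A)$ (cf. \cite[\S 4.2]{AHW}). For $m \geq 3$ these are the elementary orbits: by \cite{L}, a row $v(T)$ equals $v(0)\sigma(T)$ with $\sigma \in GL_{m}(A[T])$ and $\sigma(0) = 1$, and $\sigma$ is elementary by \cite{Vo}.
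\item[(M2)] For $m \geq 2$, the first non-trivial $\A^{1}$-homotopy sheaf of $\A^{m} \setminus 0$ is $\pi_{m-1}^{\A^{1}} = \K_{m}^{MW}$. One has $[Q_{2m-1},\A^{r} \setminus 0]_{\A^{1}} = \ast$ for $r > m$. Pointed endomorphisms of $\A^{m} \setminus 0$, and for $m \geq 3$ also unpointed ones, are classified by their degree in $GW(k_{0})$, which is multiplicative under composition. For even $N$, the map $(x_{1}^{N},x_{2},...,x_{m})$ has degree $\frac{N}{2}h$, where $h = \langle 1,-1 \rangle$ (cf. \cite[Chapters 3 and 6]{Mo}).
\end{itemize}

A regular affine algebra over any field containing $k_{0}$ is a filtered union of smooth $k_{0}$-algebras. Thus (M1) and obstruction theory for Postnikov towers apply to such algebras too, by essentially smooth base change (cf. \cite[Appendix A]{Ho}).

Over any field and for $m \geq 2$, the motivic cohomology group $H^{2m-1}(\A^{m} \setminus 0,\Z(m))$ is infinite cyclic. A generator $\theta$ is represented by the line $x_{2} = ... = x_{m} = 0$ together with the unit $x_{1}$ on it. An endomorphism of degree $q$ multiplies $\theta$ by the rank of $q$. For smooth $X$, the $m$th Chern class is a natural homomorphism
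\[ c: K_{1}(X) \rightarrow H^{2m-1}(X,\Z(m)) = H^{m-1}(X,\K_{m}^{M}). \]
With a suitable sign it satisfies
\begin{equation}\label{chern}
c([\sigma]) = v^{\ast}\theta \quad \text{if $\sigma \in GL_{m}(X)$ has first row $v$.}
\end{equation}
This expresses the fact that $\theta$ transgresses to the top Chern class; see \cite{Pu} and \cite{W} for the motivic cohomology of $GL_{m}$.

\section{Transitivity of symplectic groups}\label{3}

We begin with a symplectic version of (U5). Over finite fields and perfect fields containing $\sqrt{-1}$, in characteristic $\neq 2$, it is contained in \cite[Theorem 2]{Sy3}. The idea of compressing a stable symplectic matrix over the quadric is taken from \cite{AFH}.

\begin{Prop}\label{Factorial}
Let $R$ be an algebra over a field, let $m \geq 4$ be even and put $N = 4(m-1)!$. Then every unimodular row $(a_{1}^{N},a_{2},...,a_{m})$ is the first row of a matrix in $Sp_{m}(R)$.
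\end{Prop}

\begin{proof}
It suffices to treat $(x_{1}^{N},x_{2},...,x_{m})$ over the coordinate ring $A$ of $Q_{2m-1}$ over the prime field. By (U5), there is $\beta \in SL_{m}(A)$ with first row $u = (x_{1}^{(m-1)!},x_{2},...,x_{m})$. The first row $u'$ of $\beta' = (\beta^{t})^{-1}$ satisfies $u'u^{t} = 1$. The rows $u' + Tu\psi_{m}$ and $Tu' + u\psi_{m}$ are unimodular, as they have scalar product $1$ with $u$ and with $u'\psi_{m}$ respectively. Since $\psi_{m}$ is elementary, $u'$ is naively homotopic to $u$. Therefore (\ref{chern}) gives
\[ c([\beta \perp \beta']) = 2(m-1)!\,\theta. \]

The matrix $\beta \perp \beta'$ is conjugate by a permutation matrix to an element of $Sp_{2m}(A)$. Let $r > m$ be even and $\sigma \in Sp_{r}(A)$. By (M1) and (M2), all rows of length $r$ over $A$ are trivial. Using (U4), we can multiply $\sigma$ by an elementary symplectic matrix so that its first row becomes $(1,0,...,0)$. Further elementary symplectic operations bring it to the form $id_{2} \perp \sigma'$. By descending induction we find $\gamma \in Sp_{m}(A)$ with $[\gamma] = [\beta \perp \beta']$ in $K_{1}(A)$.

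By (\ref{chern}), the degree $q$ of the first row of $\gamma$ has rank $2(m-1)!$. Pull $\gamma$ back along an endomorphism of $Q_{2m-1}$ which lifts $(x_{1}^{2},x_{2},...,x_{m})$. The first row of the resulting symplectic matrix has degree $qh = 2(m-1)!\,h = \frac{N}{2}h$. By (M1) and (M2), it lies in the elementary orbit of $(x_{1}^{N},x_{2},...,x_{m})$, and (U4) finishes the proof.
\end{proof}

Our next goal is Theorem \ref{Divisible}, which brings every row into the shape required by this proposition. It rests on the following computation for curves and surfaces.

\begin{Lem}\label{Cohomology}
Let $\ell$ be a prime and let $Y$ be a connected regular affine scheme of finite type over $k$.
\begin{enumerate}
\item If $\dim Y = 1$ and $\delta_{\ell}(k) \leq 1$, then $H^{1}(Y,\K_{2}^{M})$ is $\ell$-divisible.
\item If $\dim Y = 2$, $k$ is perfect and $\delta_{\ell}(k) = 0$, then $H^{1}(Y,\K_{2}^{M})$ is $\ell$-divisible.
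\item If $\dim Y = 2$, $k$ is perfect and $\delta_{\ell}(k) = \delta_{2}(k) = 0$, then $H^{2}(Y,\M)$ is $\ell$-divisible for every strictly $\A^{1}$-invariant sheaf $\M$.
\end{enumerate}
\end{Lem}

\begin{proof}
Recall that the Picard group of a smooth affine curve over $\bar{k}$ is divisible, being a quotient of the group of points of a Jacobian.

(1) The group is the cokernel of the tame symbol $K_{2}^{M}(k(Y)) \rightarrow \bigoplus_{x} k(x)^{\times}$. Consider a generator $(x,u)$. Normalize a component of $(Y_{\bar{k}})_{red}$ and descend to a finite extension $L$ of $k$. For $L$ large enough, we get a smooth affine curve $Y'$ over $L$, a finite morphism $\pi: Y' \rightarrow Y$ and an $L$-rational point $x'$ above $x$ with $x' = \ell D + \mathrm{div}(f)$ for some divisor $D$ and rational function $f$. Up to an $\ell$th power, $u = N_{L/k(x)}(u')$ with $u' \in L^{\times}$. The symbol $\{f,u'\}$ shows that $(x',u')$ is divisible by $\ell$, and hence so is $\pi_{\ast}(x',u') = (x,N_{L/k(x)}(u'))$.

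(2) All finite extensions of $k$ have degree prime to $\ell$, so a transfer argument reduces us to $k = \bar{k}$. The group $H^{1}(Y,\K_{2}^{M})/\ell = H^{3}(Y,\Z(2))/\ell$ embeds into $H^{3}(Y,\Z/\ell(2))$. If $\ell \neq char(k)$, the latter embeds into $H^{3}_{et}(Y,\mu_{\ell}^{\otimes 2})$ by \cite{MS}, and this group vanishes because $Y$ is an affine surface.

Let $\ell = p = char(k)$. By \cite{GL}, we have $H^{3}(Y,\Z/p(2)) = H^{1}_{Zar}(Y,\Omega^{2}_{\log})$, which embeds into $H^{1}_{et}(Y,\Omega^{2}_{\log})$. The Cartier operator $C$ gives an exact sequence of \'etale sheaves
\[ 0 \rightarrow \Omega^{2}_{\log} \rightarrow \Omega^{2}_{Y} \xrightarrow{1-C} \Omega^{2}_{Y} \rightarrow 0. \]
As $Y$ is affine, it suffices to show that $1-C$ is surjective on $\Omega^{2}(Y)$. Choose a normal projective compactification of $Y$. For $r \geq 0$, let $V_{r}$ be the space of forms with poles of order $\leq r$ along every boundary curve. These spaces are finite-dimensional and exhaust $\Omega^{2}(Y)$. They are stable under $C$, because $C$ preserves regular forms and $C(t^{-pi}\omega) = t^{-i}C(\omega)$. Now $V_{r}$ is the direct sum of a subspace on which the $p^{-1}$-linear map $C$ is nilpotent and a subspace with a basis fixed by $C$. On the first, $1-C$ is bijective. On the second, it is given in coordinates by the surjection $\lambda \mapsto \lambda - \lambda^{1/p}$.

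(3) We use the Rost--Schmid complex (cf. \cite[Chapter 5]{Mo}). It presents $H^{2}(Y,\M)$ as the cokernel of a map
\[ \bigoplus_{C} \M_{-1}(k(C)) \rightarrow \bigoplus_{x} \M_{-2}(k(x)), \]
where $C$ runs through the integral curves and $x$ through the closed points, and the terms are twisted by lines. The component at $C$ is given by the residues on the normalization of $C$, followed by transfers. Every finite extension $E$ of $k$ has $GW(E) = \Z$. Thus the residues of elements of $K_{1}^{MW}(k(C))$ are computed in Milnor $K$-theory, and the twists will play no role.

Let $x$ be a closed point, $E = k(x)$ and $\mu \in \M_{-2}(E)$. Let $x'$ be the tautological rational point of $Y_{E}$ above $x$. Choose a function in $\mathfrak{m}_{x'} \setminus \mathfrak{m}_{x'}^{2}$ which vanishes at no other point above $x$, and let $C'$ be the component of its zero locus through $x'$. Since $Y_{E} \rightarrow Y$ is \'etale, the fiber of the finite morphism $C' \rightarrow Y$ over $x$ is $Spec(k(x))$. So this morphism is a closed immersion over a neighborhood of $x$. Consequently the normalization $\tilde{C}$ of its image $C$ is a smooth affine curve over $E$ containing $x'$.

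By transfer, $Pic(\tilde{C})$ is $\ell$-divisible. Write $\mathrm{div}(f) = x' - \ell D$. The element $[f] \cdot \mu \in \M_{-1}(k(C))$ has residue $\mathrm{ord}_{y}(f)\,\mu_{k(y)}$ at $y \in \tilde{C}$. Its boundary is therefore $(x,\mu)$ minus a multiple of $\ell$.
\end{proof}

\begin{Prop}\label{Roots}
Let $N > 0$ be divisible by $4$, let $\delta \in \{0,1\}$ and assume that $\delta_{\ell}(k) \leq \delta$ for all primes $\ell$ dividing $N$. If $\delta = 0$, assume that $k$ is perfect. Let $A$ be a regular affine $k$-algebra of dimension $\leq 2-\delta$. Then every row in $Um_{2}(A)$ is naively homotopic to a row of the form $(a^{N},b)$.
\end{Prop}

\begin{proof}
We may assume that $Y = Spec(A)$ is connected of dimension $1$ or $2$. Take $k_{0} = k$ if $k$ is perfect, and the prime field otherwise. By (M1), the group $\Gamma = [Y,SL_{2}]_{\A^{1}}$ consists of the naive homotopy classes of rows of length $2$. Since $\dim Y \leq 2$, the Postnikov tower of $BSL_{2}$ yields an exact sequence of groups
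\[ H^{2}(Y,\pi_{2}^{\A^{1}}(SL_{2})) \rightarrow \Gamma \rightarrow H^{1}(Y,\K_{2}^{MW}) \rightarrow 0. \]
The space $BSL_{2}$ is $\A^{1}$-simply connected, so its tower consists of principal fibrations. Hence the first arrow is the connecting map from $\pi_{2}$ of a base to $\pi_{1}$ of a fiber, and its image is central.

The epimorphism $\K_{2}^{MW} \rightarrow \K_{2}^{M}$ is an isomorphism on the small Nisnevich site of $Y$: both sheaves are unramified, and Lemma \ref{MW} applies at the generic points. By Lemma \ref{Cohomology}, both outer groups in the sequence are thus $N$-divisible (the left one vanishes for a curve). Any $\gamma \in \Gamma$ can therefore be written as $\gamma_{1}^{N}z^{N}$ with $z$ central. So $\gamma = \alpha^{N}$ for $\alpha = \gamma_{1}z$.

By the Eckmann--Hilton argument, the $N$th power map of $SL_{2} \simeq \A^{2} \setminus 0$ has degree $N$. The map $(a,b) \mapsto (a^{N},b)$ has degree $\frac{N}{2}h$. As $-1$ is a sum of two squares in $k_{0}$, we have $4 = 2h$ in $GW(k_{0})$, and the two maps agree in the homotopy category. If $(a,b)$ represents $\alpha$, then $(a^{N},b)$ represents $\gamma$.
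\end{proof}

To handle singularities we use Krishna's theorem \cite[Corollary 7.6]{Kr} in dimension $2$: for a reduced affine algebra $D$ of dimension $2$ over an algebraically closed field, the subgroup $F^{2}K_{0}(D)$ generated by the smooth maximal ideals of height $2$ is torsion-free. This subgroup contains $[P]-[D^{2}]$ for every projective module $P$ of rank $2$ with trivial determinant, as the Koszul complex of a general linear form on $P$ shows.

For $(a,b) \in Um_{2}(R)$, let $ms(a,b) \in SK_{1}(R)$ be the class of a matrix in $SL_{2}(R)$ with first row $(a,b)$. This Mennicke symbol is multiplicative in $a$.

\begin{Lem}\label{Lift}
Let $N > 0$ be even and let $k$ be perfect with $\delta_{\ell}(k) = 0$ for all primes $\ell$ dividing $N$. Let $S$ be a reduced affine $k$-algebra of dimension $\leq 2$, let $Z$ be a quotient of $S$ and let $(a,b) \in Um_{2}(Z)$. If $ms(a,b)^{N}$ lifts to $K_{1}(S)$, then $(a,b)$ lifts to $Um_{2}(S)$.
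\end{Lem}

\begin{proof}
The ring $D = S \times_{Z} S$ is a reduced affine algebra of dimension $\leq 2$. Complete $(a,b)$ to $\beta \in SL_{2}(Z)$ and let $P$ be the projective $D$-module obtained by Milnor patching along $\beta$. It has rank $2$ and trivial determinant. If $P$ is free, then $\beta$ is a product of two matrices coming from $GL_{2}(S)$, and its first row lifts. It therefore suffices to show that $P$ is free. This is clear if $\dim D \leq 1$, so let $\dim D = 2$.

By the Mayer--Vietoris sequence, $\xi = [P]-[D^{2}]$ is killed by $N$. By Krishna's theorem, $\xi$ vanishes over $\bar{k}$ and hence over a finite extension of $k$. The degree of this extension kills $\xi$ and is prime to $N$. Thus $\xi = 0$, and Bass' cancellation theorem shows that $P$ is the kernel of a row $w \in Um_{3}(D)$.

The field $k$ is infinite, since $\delta_{2}(k) = 0$. By (U1) and Lemma \ref{Position}, we may assume that $D/(w_{2},w_{3})$ is a finite product of finite extensions of $k$. Then $w_{1}$ is a square modulo $(w_{2},w_{3})$, so $w$ is completable by (U5) and $P$ is free.
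\end{proof}

\begin{Thm}\label{Divisible}
Let $N > 0$ be divisible by $4$, let $\delta \in \{0,1\}$ and assume that $\delta_{\ell}(k) \leq \delta$ for all primes $\ell$ dividing $N$. Let $m \geq 4$ and let $R$ be an affine $k$-algebra of dimension $\leq m-\delta$. Then every $v \in Um_{m}(R)$ satisfies $v \sim (a_{1}^{N},a_{2},...,a_{m})$ for some unimodular row $(a_{1},...,a_{m})$.
\end{Thm}

\begin{proof}
If $k$ is finite, then $\delta = 1$ and (U1) applies. So let $k$ be infinite. By (U3), we may assume that $R$ is reduced; let $I$ be its singular ideal. If $\delta = 0$, we assume until Step 3 that $k$ is perfect.

\emph{Step 1: Rows which are trivial over $R/I$.} By Lemma \ref{Position}, we may assume that $B = R/(v_{4},...,v_{m})$ and $A = B/(v_{3})$ are regular and that $\dim A \leq 2-\delta$. By Proposition \ref{Roots}, the row $(v_{1},v_{2})$ is naively homotopic over $A$ to some $(a^{N},b)$. Lift the entries of the homotopies to $B[T]$ and append $v_{3}$. This gives naive homotopies over $B$, so $(v_{1},v_{2},v_{3}) \sim (a^{N},b,v_{3})$ over $B$ by (M1). Now (U2) gives $v \sim (a^{N},b,v_{3},...,v_{m})$.

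If $\delta = 1$, then $\dim R/I \leq m-2$. Every row is then trivial over $R/I$, and the proof is complete.

\emph{Step 2: Arbitrary rows for $\delta = 0$.} We have $\dim R \leq m \leq 2m-4$, and $-1$ is a square. In view of (\ref{power}), the claim is that $G_{m}(R) = N G_{m}(R)$. Step 1 shows that
\begin{equation}\label{kernel}
\ker (G_{m}(R) \rightarrow G_{m}(R/I)) \subset N G_{m}(R).
\end{equation}
Modify $v_{m},...,v_{3}$ in turn by Lemma \ref{Bertini}, avoiding the minimal primes of the successive quotients of both $R$ and $R/I$. Then
\[ S = (R/(v_{3},...,v_{m}))_{red} \quad \text{and} \quad Z = (S/IS)_{red} \]
have dimensions $\leq 2$ and $\leq 1$ respectively.

Apply Lemma \ref{Bertini} to $Z$, avoiding its minimal primes and its finitely many singular points. We get $b \in v_{2} + v_{1}Z$ such that $Z/(b)$ is a finite product of finite extensions of $k$. In this ring $v_{1}$ is an $N$th power. Hence $(v_{1},v_{2}) \sim (a^{N},b)$ over $Z$ for some $a \in Z$, and $ms(a,b)^{N} = ms(v_{1},v_{2})$ lifts to $K_{1}(S)$. By Lemma \ref{Lift}, we can lift $a$ and $b$ to $R$ in such a way that $(a,b,v_{3},...,v_{m})$ is unimodular.

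Put $v' = (a^{N},b,v_{3},...,v_{m})$. By (U3) and (U2), we have $v \sim v'$ over $R/I$. So $[v]-[v']$ lies in $N G_{m}(R)$ by (\ref{kernel}), and $[v']$ does by (\ref{power}).

\emph{Step 3: Imperfect fields for $\delta = 0$.} In this case $p = char(k)$ does not divide $N$. The theorem holds over the perfect closure of $k$, so $v \sim (a_{1}^{N},a_{2},...,a_{m})$ over $R \otimes_{k} k^{1/q}$ for some power $q$ of $p$. Apply the ring homomorphism $R \otimes_{k} k^{1/q} \rightarrow R$, $x \mapsto x^{q}$. By (\ref{power}), we obtain $q^{m}[v] \in N G_{m}(R)$. Since $q$ is prime to $N$, it follows that $[v] \in N G_{m}(R)$.
\end{proof}

The last ingredient is the passage from the standard form to arbitrary symplectic modules. It is modelled on the reduction from projective to free modules in linear cancellation (cf. \cite{DK}).

\begin{Prop}\label{Transport}
Let $R$ be a Noetherian ring of dimension $\leq 2n$. Assume that $Sp_{2n}(D)$ is transitive on $Um_{2n}(D)$ for all rings $D = R \times_{R/I} R$, where $I$ is an ideal. Then $Sp(\chi)$ is transitive on $Um(P)$ for every symplectic $R$-module $(P,\chi)$ of rank $2n$.
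\end{Prop}

\begin{proof}
We work with unimodular elements and with columns; $e_{1},...,e_{2n}$ is the standard basis of $R^{2n}$. First note the usual consequence of the hypothesis: if a unimodular column $v_{0}$ is congruent to $e_{1}$ modulo $I$, then $v_{0} = \sigma e_{1}$ for some $\sigma \in Sp_{2n}(R)$ with $\sigma \equiv 1$ modulo $I$. Indeed, complete $(v_{0},e_{1})$ to $(\sigma_{1},\sigma_{2}) \in Sp_{2n}(D)$ and take $\sigma = \sigma_{1}\sigma_{2}^{-1}$.

Let $e,v \in P$ be unimodular. Choose $f$ with $\chi(e,f) = 1$, let $Q$ be the orthogonal complement of $Re \oplus Rf$ and write $v = ae + bf + q$ with $q \in Q$. For $u \in \{e,f\}$, $x \in Q$ and $\lambda \in R$, the transvection
\[ T(u,x,\lambda): p \mapsto p + \chi(u,p)x + \chi(x,p)u + \lambda\chi(u,p)u \]
belongs to $Sp(\chi)$, and
\begin{align}
T(f,x,\lambda)v &= ae + (b + \chi(x,q) - \lambda a)f + (q - ax), \label{Tf}\\
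T(e,x,\lambda)v &= (a + \chi(x,q) + \lambda b)e + bf + (q + bx). \label{Te}
\end{align}

The theorem of Eisenbud and Evans \cite{EE}, applied to the module $Rf \oplus Q$ of rank $2n-1$, provides $\lambda$ and $x$ such that $(b-\lambda a)R + \chi(Q,q-ax)$ has height $\geq 2n-1$ or is the unit ideal. Note that $\chi(x,q) = \chi(x,q-ax)$. After applying (\ref{Tf}), we may therefore assume that $J = bR + \chi(Q,q)$ satisfies $\dim R/J \leq 1$.

By Serre's splitting theorem, every projective $R/J$-module of rank $\geq 2$ has a unimodular element. The same holds over the localization $R_{1+J}$, whose Jacobson radical contains $J$. Splitting off hyperbolic planes, we see that $Q_{1+J}$ has a symplectic basis. Hence so has $Q_{s}$ for some $s \in 1+J$.

Multiply this basis by a sufficiently high power $s^{r}$ and lift it to elements $q_{3},...,q_{2n} \in Q$. Put $t = s^{2r}$ and define
\[ g: R^{2n} \rightarrow P, \qquad e_{1} \mapsto e, \quad e_{2} \mapsto tf, \quad e_{i} \mapsto q_{i} \quad (i \geq 3). \]
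Let ${}^{\ast}$ denote adjoints with respect to $\psi_{2n}$ and $\chi$. The identities
\[ g^{\ast}g = t \cdot id, \qquad gg^{\ast} = t \cdot id \]
hold on the first hyperbolic plane, and on its complement after inverting $s$. Increasing $r$ and rescaling the $q_{i}$ accordingly, we may assume that they hold over $R$ and that $t$ and $t^{2}$ have the same annihilator.

Since $J + t^{3}R = R$, we can use (\ref{Te}) to arrange $a \equiv 1$ modulo $t^{3}$. Then (\ref{Tf}) with $x = q$ and $\lambda = b$ moves $v$ to an element $e + t^{3}y$ with $y \in P$. This element equals $g(v_{0})$ for $v_{0} = e_{1} + t^{2}g^{\ast}y$, and $v_{0}$ is unimodular because its image is. By the first paragraph, $v_{0} = \sigma e_{1}$ for a symplectic matrix $\sigma = 1 + tM$, where $M$ has entries in $tR$.

The equation $\sigma^{\ast}\sigma = 1$ says that $t$ kills $M + M^{\ast} + tM^{\ast}M$. This matrix has entries in $tR$, so it is zero by the choice of $t$. Hence $\tau = 1 + gMg^{\ast}$ satisfies
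\[ \tau^{\ast}\tau = 1 + g(M + M^{\ast} + tM^{\ast}M)g^{\ast} = 1 \qquad \text{and} \qquad \tau g = g\sigma. \]
Thus $\tau \in Sp(\chi)$, and $\tau e = g(v_{0})$ lies in the orbit of $v$.
\end{proof}

\begin{Thm}\label{Main}
Let $R$ be an affine algebra over a field $k$ and let $(P,\chi)$ be a symplectic $R$-module of rank $2n \geq 4$. If $2n \geq \dim R + \delta(k,2n)$, then $Sp(\chi)$ is transitive on $Um(P)$.
\end{Thm}

\begin{proof}
The rings $R \times_{R/I} R$ are finite over $R$, so they are affine $k$-algebras of dimension $\leq \dim R$. By Proposition \ref{Transport}, it is enough to prove the theorem for the standard form on $R^{2n}$.

If $\delta(k,2n) = 2$, this follows from (U1) and (U4). Otherwise put $N = 4(2n-1)!$; its prime divisors are exactly the primes $\ell < 2n$. By Theorem \ref{Divisible} and (U4), every $Sp_{2n}(R)$-orbit contains a row $(a_{1}^{N},a_{2},...,a_{2n})$. By Proposition \ref{Factorial}, it is the orbit of $(1,0,...,0)$.
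\end{proof}

\begin{Thm}\label{Cancel}
Let $R$ be an affine algebra over a field $k$ and let $n \geq 2$ satisfy $2n \geq \dim R + \delta(k,2n)$. Let $Q$, $Q'$ and $M$ be symplectic $R$-modules, with $Q$ of rank $2n-2$. If $Q \perp M \cong Q' \perp M$, then $Q \cong Q'$.
\end{Thm}

\begin{proof}
After enlarging $M$, we may assume that it is a sum of copies of $H = (R^{2},\psi_{2})$. Theorem \ref{Main} applies in rank $2n$, and also in all larger even ranks, as these are at least $\dim R + 2$. By induction it suffices to treat $M = H$. By transitivity, the isometry can be chosen to fix the first basis vector $e$ of $H$. It then induces an isometry between the quotients $e^{\perp}/Re$, which are $Q$ and $Q'$.
\end{proof}

For the next statement, we refer to \cite{Sy1} for the definitions of the group $\tilde{V}_{SL}(R)$ and of the generalized Vaserstein symbol.

\begin{Thm}\label{Symbol}
Let $R$ be an affine algebra of dimension $d$ over a field $k$. Assume that $d \leq 3$ and $\delta(k,4) \leq 1$, or that $d = 4$ and $k$ is algebraically closed. Then
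\[ V_{\theta_{0}}: Um(P_{0} \oplus R)/SL(P_{0} \oplus R) \rightarrow \tilde{V}_{SL}(R) \]
is bijective for every projective $R$-module $P_{0}$ of rank $2$ and every trivialization $\theta_{0}$ of $\det(P_{0})$.
\end{Thm}

\begin{proof}
By Syed's criterion \cite[Proposition 2.3]{Sy2}, two conditions suffice: $Sp(\chi)$ is transitive on the unimodular elements of $P_{0} \oplus R^{2}$ for every non-degenerate alternating form $\chi$, and $SL(P_{0} \oplus R^{3})$ is transitive on $Um(P_{0} \oplus R^{3})$. The first is Theorem \ref{Main}. For the second, the full automorphism group is transitive by the cancellation theorems of Bass \cite{Ba} for $d \leq 3$ and Suslin \cite{S2} for $d = 4$. The determinant can be corrected on a free summand of $P_{0} \oplus R^{2}$.
\end{proof}

It remains to show that the bound in Theorem \ref{Main} cannot be improved for any $k$ and $n$. As in Mohan Kumar's construction \cite{MK}, we remove from a projective variety a divisor whose residue fields all contain a given extension of the base field. We use a product of projective lines, where top self-intersections of divisors are divisible by a factorial.

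\begin{Prop}\label{Example}
Let $\ell < m$ be a prime and let $L/F$ be a simple finite field extension whose norm is not surjective modulo $\ell$th powers. Let $z \in \PP^{1}_{F}$ be a closed point with residue field $L$. Then there is a unimodular row of length $m$ on the smooth affine variety $X = (\PP^{1}_{F} \setminus z)^{m-1}$ which is not the first row of an invertible matrix.
\end{Prop}

\begin{proof}
Put $r = m-1$, $\bar{X} = (\PP^{1}_{F})^{r}$ and $D = \bar{X} \setminus X$. Since $\dim X = r$, the group $H = H^{r}(X,\K_{m}^{M})$ is the quotient of $\bigoplus_{x} F(x)^{\times}$ by the tame symbols from curves, where $x$ runs through the closed points. The residue field of every point of $D$ contains a copy of $L$. By Weil reciprocity, the norms therefore induce a homomorphism
\[ \nu: H \rightarrow F^{\times}/N_{L/F}(L^{\times})F^{\times \ell}. \]
We claim that $\nu \circ c$ is trivial on $K_{1}(X)$.

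First we show that $K_{1}(\bar{X}) \rightarrow K_{1}(X)$ is surjective. For a non-empty subset $J \subset \{1,...,r\}$, let $\Lambda_{J} \cong (\PP^{1}_{L})^{r-|J|}$ be the closed subscheme of $D$ obtained by embedding $Spec(L)$ diagonally, via $z$, into the factors indexed by $J$. The components of $D$ are the $\Lambda_{\{i\}}$. By the projective bundle formula, $K_{0}(\Lambda_{\{i\}})$ is generated by the structure sheaves of the $\Lambda_{J}$ with $i \in J$. So the classes $[\mathcal{O}_{\Lambda_{J}}]$ generate the Grothendieck group $G_{0}(D)$ of coherent sheaves. Their images in $K_{0}(\bar{X})$ are
\[ [L:F] \prod_{j \in J} \xi_{j}, \]
where $\xi_{j}$ is the pullback of the class of a rational point on the $j$th factor. These images are linearly independent. Thus $G_{0}(D) \rightarrow K_{0}(\bar{X})$ is injective, and the localization sequence gives the surjectivity.

By the projective bundle formula again, $K_{1}(X)$ is generated by products $\lambda \cdot [\mathcal{L}]$, where $\lambda \in F^{\times}$ and $\mathcal{L} = \mathcal{O}(n_{1},...,n_{r})$ with $n_{i} \geq 0$. Such a class is a pullback of $t \cdot [\mathcal{O}(1)] \in K_{1}(\mathbb{G}_{m} \times \PP^{s})$ for some $s$. We have
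\[ H^{2m-1}(\mathbb{G}_{m} \times \PP^{s},\Z(m)) = H^{2m-1}(\PP^{s},\Z(m)) \oplus \{t\} \cdot CH^{r}(\PP^{s}), \]
and $c(t \cdot [\mathcal{O}(1)])$ vanishes at $t = 1$. Hence $c(\lambda \cdot [\mathcal{L}])$ is an integer multiple of $\{\lambda\} \cdot c_{1}(\mathcal{L})^{r}$. But $c_{1}(\mathcal{L})^{r}$ is $r!\,n_{1} \cdots n_{r}$ times the class of a rational point, and $\ell$ divides $r!$. This proves the claim.

Now choose $u \in F^{\times}$ with non-trivial class in the target of $\nu$. Let $w$ be a regular function on $\PP^{1}_{F} \setminus z$ with a simple zero at $0$, and let $w_{i}$ be its pullback from the $i$th factor. The morphism $(w_{1},...,w_{r}): X \rightarrow \A^{r}$ is flat. Its zero scheme $W$ is finite and contains the origin $o$ as a reduced rational point. Choose a regular function $a$ on $X$ with $a(o) = u$ and $a(x) = 1$ at the other points of $W$. The row $v = (a,w_{1},...,w_{r})$ is unimodular, and
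\[ v^{\ast}\theta = \sum_{x \in W} \mathrm{length}(\mathcal{O}_{W,x}) \cdot (x,a(x)) = (o,u). \]
So $\nu(v^{\ast}\theta)$ is non-trivial. By (\ref{chern}) and the claim, $v$ cannot be completed.
\end{proof}

\begin{Thm}\label{Sharp}
Let $k$ be a field, $n \geq 2$ and $d > 2n - \delta(k,2n)$. Then there is a smooth affine $k$-algebra $R$ of dimension $d$ such that $GL_{2n}(R)$, and a fortiori $Sp_{2n}(R)$, is not transitive on $Um_{2n}(R)$.
\end{Thm}

\begin{proof}
A row which cannot be completed over $R$ cannot be completed over $R[T]$. So we may assume that $d = m+1-\delta(k,m)$, where $m = 2n$. Let $p$ be the characteristic of $k$.

Suppose first that $\delta(k,m) = 2$. For some prime $\ell < m$ there are finite extensions $k \subset F \subset L$ such that $N_{L/F}$ is not surjective modulo $\ell$th powers. We can take $F/k$ separable and $L/F$ simple. Indeed, if $\ell = p$ and $[k:k^{p}] > p$, we take $F = k$ and $L = k(a^{1/p})$ as in Section \ref{2.2}. In all other cases, the norms of purely inseparable extensions between finite extensions of $k$ are bijective modulo $\ell$th powers. This is clear for $\ell \neq p$; for $[k:k^{p}] \leq p$, such an extension of degree $q$ has the form $E^{1/q}/E$. By transitivity of the norm, we may then replace $F$ and $L$ by their maximal separable subextensions over $k$. Now Proposition \ref{Example} gives an example of dimension $m-1$ which is smooth over $k$.

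Suppose next that $\delta(k,m) = 1$. Then $k$ has a finite extension $k'$ of degree divisible by a prime $\ell < m$. We can take it separable or of degree $p$, and hence simple. Put $F = k(t)$ and $L = k'(t)$. The $t$-adic valuation of every norm from $L$ is divisible by $\ell$, so $t$ is not a norm modulo $\ell$th powers. Proposition \ref{Example} gives a variety of dimension $m-1$ over $F$ with a row which cannot be completed. Both spread out to a smooth affine $k$-variety of dimension $m$, on which the row still cannot be completed.

Finally, let $\delta(k,m) = 0$. The same argument with $\ell = 2$, $F = k(s,t)$ and $L = k(\sqrt{s},t)$ produces a smooth affine $k$-variety of dimension $m+1$ with such a row.
\end{proof}

\end{document}
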